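\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\C{{\mathbb{C}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Bx{{\mathbf x}}
\newcommand\By{{\mathbf y}}
\newcommand\BX{{\mathbf X}}
\newcommand\BT{{\mathbf T}}
\newcommand\CA{{\mathcal A}}
\newcommand\CB{{\mathcal B}}
\newcommand\CF{{\mathcal F}}
\newcommand\CG{{\mathcal G}}
\newcommand\al{\alpha}
\newcommand\la{\lambda}
\newcommand\eps{\varepsilon}
\newcommand{\Ent}{\operatorname{Ent}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of exponential concentration for the number of roots of random trigonometric polynomials}
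\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nguyen and Zeitouni that the number of real roots of a random trigonometric polynomial is exponentially concentrated. The proof rests on one deterministic inequality, and it applies to all subgaussian i.i.d.\ coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a real random variable with mean zero and variance one, let $a_k,b_k$ be independent copies of $\xi$, and put
\[
P_n(x)=\frac1{\sqrt n}\sum_{k=1}^n \big(a_k\cos(kx)+b_k\sin(kx)\big).
\]
We write $N_n$ for the number of real roots of $P_n$ in one period.\footnote{Everything below holds whether or not multiplicities are counted. We set $N_n=0$ if $P_n$ vanishes identically, so that $0\le N_n\le 2n$ always. Using the closed interval $[-\pi,\pi]$ adds at most one distinct root, which does not affect the theorems.}
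For gaussian $\xi$, the mean of $N_n$ was computed by Qualls \cite{Q}, and Granville and Wigman \cite{GW} found the asymptotic variance and proved a central limit theorem. Flasche \cite{F} showed that $\E N_n/n\to 2/\sqrt3$ for every $\xi$ as above. Under further assumptions, O.~Nguyen and Vu \cite{NV} obtained power-saving universality estimates, and the variance was determined in \cite{BCP,DNN}.

This note concerns deviations of order $n$. For the zeros of a class of stationary gaussian processes, exponential concentration is due to Basu, Dembo, Feldheim and Zeitouni \cite{BDFZ}. For $P_n$, H.~Nguyen and Zeitouni \cite{NZ} proved the following, under the standing convention that $n$ is large.

\begin{theorem}[\cite{NZ}]\label{thm:NZ}
Assume that $|\xi|\le C_0$ almost surely, or that $\xi$ satisfies the logarithmic Sobolev inequality $\Ent(\varphi(\xi)^2)\le C_0\,\E\varphi'(\xi)^2$ for smooth compactly supported $\varphi$. Then, for some $c,c'>0$ and all $\eps\ge n^{-c}$,
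\[
\P(|N_n-\E N_n|\ge\eps n)\le e^{-c'\eps^9n}.
\]
\end{theorem}

We give a simpler proof, which yields the same bound under a weaker hypothesis.

\begin{theorem}\label{thm:main}
Assume that $\E\exp(\xi^2/C_1)\le2$ for some $C_1>0$. There are $c'>0$ and $n_0$, depending only on $C_1$, such that for all $n\ge n_0$ and $\eps\ge n^{-1/10}$,
\[
\P(|N_n-\E N_n|\ge\eps n)\le e^{-c'\eps^9n}.
\]
\end{theorem}

Theorem \ref{thm:NZ} follows. In the bounded case take $C_1=2C_0^2$. In the log-Sobolev case, Herbst's classical argument \cite[Section 5.1]{L} gives $\P(|\xi|\ge r)\le 2e^{-r^2/C_0}$ for all $r>0$, so one can take $C_1=3C_0$. Two remarks at the end show that the exponent $9$ can be lowered to any number above $6$, and that the subgaussian hypothesis is necessary.

Like \cite{NZ}, we follow the plan of Nazarov and Sodin \cite{NS}: a typical function is stable in most places, so a small perturbation changes its zero set little, and concentration of measure then applies. The proof in \cite{NZ} (we refer to the arXiv version) carries this out with the following ingredients:
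\begin{itemize}
\item a variance bound derived from \cite{NV};
\item a repulsion estimate based on a Diophantine analysis;
\item a separate exponential bound for the probability of having many unstable intervals;
\item the large sieve, and a multiscale interpolation argument for the roots in unstable intervals.
\end{itemize}
The later papers \cite{N,ANW} adapt that argument to other models.

We replace this structure by one deterministic inequality, Proposition \ref{prop:main}. It compares the numbers of roots of two polynomials and needs stability for only one of them. The idea is to cut the circle at the grid points where the first polynomial is stable and the perturbation is small. On an arc between neighbouring grid points the two polynomials have equally many roots. Every longer arc starts at a point where both are bounded away from zero, so a single application of Jensen's formula bounds their roots there. It is then enough that stability holds with probability $3/4$, which follows from Markov's inequality. Working around the median removes the need for any prior information about $N_n$.

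Several of the tools have precedents in this subject. The notion of stability and our choice of parameters are adapted from \cite{NS,NZ}. Jensen's formula and a small ball estimate at scale $n^{-1/2}$ are used in \cite{N}. There Jensen's formula is combined with a global bound on the function, which costs a logarithm of the dimension; the local norm of Section \ref{sec:lemmas} avoids this loss. High derivatives are used to control clusters of roots in \cite{NZ,AP}, and concentration around the median appears in Rozenshein's work \cite{R} on nodal components.

\medskip
{\bf Notation.} We write $A\ll B$ if $|A|\le CB$. The constants $C,c,c_0,c_1$ are positive and depend only on $C_1$. The norm $\|\cdot\|$ is the Euclidean norm on $\R^{2n}$, and $\BX=(a_1,\dots,a_n,b_1,\dots,b_n)$ is the random coefficient vector.

\section{Supporting lemmas}\label{sec:lemmas}

We rescale so that the integers can serve as a grid. Let $\omega_k=2\pi k/(9n)$, and note that $\omega_k^2\le1/2$ for $1\le k\le n$. For $\Bx\in\R^{2n}$ define
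\[
f_\Bx(t)=\frac1{\sqrt n}\sum_{k=1}^n\big(x_k\cos(\omega_kt)+x_{n+k}\sin(\omega_kt)\big),
\qquad
W_\Bx(t)=\Big(\sum_{m\ge0}f_\Bx^{(m)}(t)^2\Big)^{1/2}.
\]
Let $N(\Bx)$ be the number of roots of $f_\Bx$ on the circle $\BT=\R/9n\Z$, with $N(0)=0$. Then $N_n=N(\BX)$. For each real $t$, the local norm $W_\Bx(t)$ satisfies the triangle inequality in $\Bx$.

\begin{lemma}\label{lem:W}
For all $\Bx\in\R^{2n}$, $t\in\R$, $z\in\C$ and $m\ge0$,
\begin{equation}\label{eq:growth}
|f_\Bx^{(m)}(t+z)|\le W_\Bx(t)\,e^{|z|}.
\end{equation}
Moreover,
\begin{equation}\label{eq:parseval}
\sum_{j=1}^{9n}W_\Bx(j)^2\le9\|\Bx\|^2
\qquad\text{and}\qquad
\E W_\BX(t)^2\le2.
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:growth}, expand $f_\Bx^{(m)}$ in its Taylor series at $t$ and bound each derivative by $W_\Bx(t)$. For \eqref{eq:parseval}, orthogonality of the sines and cosines on $\Z/9n\Z$ gives
\[
\sum_{j=1}^{9n}f_\Bx^{(m)}(j)^2=\frac92\sum_{k=1}^n\omega_k^{2m}(x_k^2+x_{n+k}^2)\le\frac92\,2^{-m}\|\Bx\|^2,
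\]
while $\E f_\BX^{(m)}(t)^2=n^{-1}\sum_k\omega_k^{2m}\le2^{-m}$. Now sum over $m$.
\end{proof}

\begin{lemma}\label{lem:jensen}
If $f_\Bx(t)\ne0$ and $\ell>0$, then $f_\Bx$ has at most $e\ell+\log\big(W_\Bx(t)/|f_\Bx(t)|\big)$ roots in $[t,t+\ell]$, counted with multiplicity.
\end{lemma}

\begin{proof}
Apply Jensen's formula in the disc of radius $e\ell$ centered at $t$. Each root within distance $\ell$ of $t$ contributes at least $1$. Hence there are at most $\max_{|z|=e\ell}\log|f_\Bx(t+z)/f_\Bx(t)|$ such roots, and \eqref{eq:growth} gives the claim.
\end{proof}

We also need concentration of measure, in the following form. It is in essence a case of Talagrand's inequalities with penalties \cite[Section 2.4]{T}. A short martingale proof is given in Appendix \ref{sec:conc}.

\begin{lemma}\label{lem:conc}
Let $0<\theta\le1$, and let $\CA,\CB\subset\R^{2n}$ be Borel sets with $\|\Bx-\By\|^2\ge\theta n$ for all $\Bx\in\CA$ and $\By\in\CB$. Then
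\[
\P(\BX\in\CA)\,\P(\BX\in\CB)\le e^{-c\theta^2n}.
\]
\end{lemma}

\section{A repulsion estimate}

We need repulsion only down to the scale $n^{-1/2}$. At this scale the standard Fourier argument of Esseen and Hal\'asz \cite{E,H} works at every point $t$.

\begin{lemma}\label{lem:repulsion}
For all $t\in\R$ and $\al,\beta\ge n^{-1/2}$,
\[
\P\big(|f_\BX(t)|\le\al,\ |f_\BX'(t)|\le\beta\big)\ll\al\beta.
\]
\end{lemma}

\begin{proof}
Write $f=f_\BX$ and $\rho=\E|\xi|^3$, so that $1\le\rho\ll1$. By Taylor's formula,
\[
|\E e^{is\xi}|\le1-s^2/2+\rho|s|^3/6\le e^{-s^2/3}\qquad\text{for }|s|\le1/\rho.
\]
After multiplying $\al$ and $\beta$ by $2\rho$, we may assume that $\al,\beta\ge2\rho n^{-1/2}$.

Let $|u|\le1/\al$ and $|v|\le1/\beta$. In the linear form $uf(t)+vf'(t)$, the squares of the coefficients of $a_k$ and $b_k$ add up to $(u^2+\omega_k^2v^2)/n$. So every coefficient is at most $1/\rho$ in absolute value. Since $n^{-1}\sum_k\omega_k^2\ge(2\pi/9)^2/3\ge1/7$, independence gives
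\[
\big|\E e^{i(uf(t)+vf'(t))}\big|\le e^{-(u^2+v^2/7)/3}.
\]
The function $\psi(s)=\int_{-1}^1(1-|u|)e^{ius}\,du=4s^{-2}\sin^2(s/2)$ is nonnegative, and at least $1/2$ on $[-1,1]$. The probability in the lemma is therefore at most
\[
4\,\E\big[\psi(f(t)/\al)\,\psi(f'(t)/\beta)\big]
\le4\al\beta\int_{-1/\al}^{1/\al}\int_{-1/\beta}^{1/\beta}\big|\E e^{i(uf(t)+vf'(t))}\big|\,dv\,du\ll\al\beta.\qedhere
\]
\end{proof}

\section{Unstable points are rare}

Fix parameters $0<\al\le1\le K$. We call a grid point $j\in\Z/9n\Z$ {\it stable} for $\Bx$ if
\begin{enumerate}
\item[(S1)] $W_\Bx(j)\le K$;
\item[(S2)] $|f_\Bx(j)|\ge2\al$;
\item[(S3)] $\max(|f_\Bx(t)|,|f_\Bx'(t)|)\ge2\al$ for all $t\in[j,j+1]$.
\end{enumerate}
Let $U(\Bx)$ be the number of grid points that are not stable for $\Bx$.

\begin{lemma}\label{lem:unstable}
If $\al\ge n^{-1/2}$, then $\E U(\BX)\ll(K^{-2}+K\al)n$.
\end{lemma}

\begin{proof}
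Fix $j$ and write $f=f_\BX$. By \eqref{eq:parseval} and Markov's inequality, (S1) fails with probability at most $2K^{-2}$.

If (S1) holds and (S2) fails, then $|f(j)|\le2\al$ and $|f'(j)|\le K$. By Lemma \ref{lem:repulsion} this has probability $\ll K\al$.

Suppose that (S1) holds and (S3) fails at some $t$. By \eqref{eq:growth}, $|f'|,|f''|\le eK$ on $[j,j+1]$. Let $q=\lceil K/\al\rceil$. One of the $q$ points $j+i/q$, $0\le i<q$, is within $\al/K$ of $t$, and at that point $|f|,|f'|\le2\al+e\al\le5\al$. By Lemma \ref{lem:repulsion} and a union bound, this has probability $\ll q\al^2\ll K\al$.

Summing over the $9n$ values of $j$ proves the lemma.
\end{proof}

\section{Roots under perturbation}

The next inequality is deterministic, and it makes no assumption on $\By$.

\begin{proposition}\label{prop:main}
For all $0<\al\le1\le K$ and all $\Bx,\By\in\R^{2n}$,
\[
|N(\Bx)-N(\By)|\le\Big(U(\Bx)+\frac{81\|\Bx-\By\|^2}{\al^2}\Big)\Big(7+\log\frac K\al\Big).
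\]
\end{proposition}

\begin{proof}
Put $g=f_\By-f_\Bx=f_{\By-\Bx}$. Call a grid point $j$ {\it good} if it is stable for $\Bx$ and $W_{\By-\Bx}(j)\le\al/3$, and {\it bad} otherwise. By \eqref{eq:parseval}, the number $B$ of bad points satisfies
\[
B\le U(\Bx)+81\al^{-2}\|\Bx-\By\|^2.
\]
It therefore suffices to show that $|N(\Bx)-N(\By)|\le B(7+\log(K/\al))$.

If there is no good point, then $B=9n$ and this is trivial. Otherwise the good points cut $\BT$ into arcs $[j,j+\ell)$, where $j$ and $j+\ell$ are good and the $\ell-1$ grid points between them are bad. We compare the roots of $f_\Bx$ and $f_\By$ on each arc.

{\it Arcs with $\ell=1$.} By \eqref{eq:growth}, $|g|,|g'|\le e\al/3<\al$ on $[j,j+1]$. Let $0\le s\le1$. By (S2) at $j$ and at $j+1$, the function $f_\Bx+sg$ does not vanish at the endpoints. By (S3), all its roots in $[j,j+1]$ are simple. The implicit function theorem shows that the number of these roots is locally constant in $s$. Hence $f_\Bx$ and $f_\By$ have the same number of roots on the arc.

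{\it Arcs with $\ell\ge2$.} Since $j$ is good, both $|f_\Bx(j)|$ and $|f_\By(j)|$ are at least $\al$, and both $W_\Bx(j)$ and $W_\By(j)$ are at most $2K$. By Lemma \ref{lem:jensen}, each of $f_\Bx$ and $f_\By$ has at most
\[
e\ell+\log(2K/\al)\le(\ell-1)\big(7+\log(K/\al)\big)
\]
roots on the arc. The two counts therefore differ by at most this amount.

The numbers $\ell-1$ add up to $B$, so summing over the arcs completes the proof.
\end{proof}

\section{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $0\le N_n\le2n$, we may assume that $n^{-1/10}\le\eps\le2$. For a constant $c_0\le1/8$ to be chosen, put
\[
\delta=c_0\eps^{9/8}\le1/2,\qquad K=\delta^{-1/2},\qquad\al=\delta^{3/2}.
\]
For large $n$ we have $\al\ge n^{-1/2}$, so Lemma \ref{lem:unstable} gives $\E U(\BX)\le C\delta n$. By Markov's inequality, $\BX$ lies in
\[
\CG=\{\Bx:U(\Bx)\le4C\delta n\}
\]
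with probability at least $3/4$. If $\Bx\in\CG$ and $\|\Bx-\By\|^2\le\delta^4n$, then Proposition \ref{prop:main} gives
\[
|N(\Bx)-N(\By)|\le(4C+81)\,\delta n\,\big(7+2\log(1/\delta)\big)\ll\delta^{8/9}n=c_0^{8/9}\eps n.
\]
The implied constant does not depend on $c_0$. We can thus fix $c_0$ so that
\begin{equation}\label{eq:stable}
|N(\Bx)-N(\By)|\le\eps n/3\qquad\text{whenever }\Bx\in\CG\text{ and }\|\Bx-\By\|^2\le\delta^4n.
\end{equation}

{\it The two tails.} Let $M$ be a median of $N_n$, and set
\[
\CA=\{\Bx\in\CG:N(\Bx)\le M\},\qquad\CB=\{\By:N(\By)>M+\eps n/3\}.
\]
Then $\P(\BX\in\CA)\ge1/4$. By \eqref{eq:stable}, Lemma \ref{lem:conc} applies with $\theta=\delta^4$, and it gives $\P(\BX\in\CB)\le4e^{-c\delta^8n}$. The same argument applies to the sets $\{\Bx\in\CG:N(\Bx)\ge M\}$ and $\{\By:N(\By)<M-\eps n/3\}$. As $\delta^8=c_0^8\eps^9$, we obtain
\begin{equation}\label{eq:median}
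\P(|N_n-M|>\eps n/3)\le8e^{-c_1\eps^9n}.
\end{equation}

{\it From the median to the mean.} We have $|N_n-M|\le2n$ and $\eps^9n\ge n^{1/10}$. So for large $n$, \eqref{eq:median} implies
\[
|\E N_n-M|\le\eps n/3+16ne^{-c_1\eps^9n}<2\eps n/3.
\]
Using \eqref{eq:median} again, we conclude that for large $n$
\[
\P(|N_n-\E N_n|\ge\eps n)\le8e^{-c_1\eps^9n}\le e^{-c_1\eps^9n/2}.\qedhere
\]
\end{proof}

\begin{remark}
Theorem \ref{thm:main} holds with $\eps^D$ in place of $\eps^9$ for any $6<D\le9$, with constants that also depend on $D$. Fix $p\ge2$ with $6+4/p<D$. The Marcinkiewicz--Zygmund inequality gives $(\E|f_\BX^{(m)}(t)|^p)^{1/p}\le C_p2^{-m/2}$. Hence $\E W_\BX(t)^p$ is bounded, and $K^{-2}$ can be replaced by $K^{-p}$ in Lemma \ref{lem:unstable}. Now repeat the proof with
\[
\delta=c_0\eps^{D/(6+4/p)},\qquad K=\delta^{-1/p},\qquad\al=\delta^{1+1/p},
\]
and with $\delta^{3+2/p}$ in place of $\delta^4$.
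\end{remark}

\begin{remark}
Exponential concentration forces $\xi$ to be subgaussian. Assume only that $\xi$ has mean zero and variance one, and write $P_n(x)=n^{-1/2}a_n\cos(nx)+R(x)$. Then $R$ is independent of $a_n$, and $\E R(x)^2\le1$. With probability at least $1/2$, we have $|R|\ge10$ at no more than $n/25$ of the $2n$ points $\pi j/n$. If also $|a_n|\ge10\sqrt n$, then $P_n$ changes sign at least $1.92n$ times. Since $\E N_n/n\to2/\sqrt3$ by \cite{F}, for large $n$ we get
\[
\P(|\xi|\ge10\sqrt n)\le2\,\P(|N_n-\E N_n|\ge n/2).
\]
If the right side decays exponentially in $n$, then $\xi$ is subgaussian.
\end{remark}

\appendix

\section{Proof of Lemma \ref{lem:conc}}\label{sec:conc}

We may assume that $\CA$ is nonempty. Let $\phi(u)=u|u|$. Considering equal and opposite signs separately, we see that
\[
(u-v)^2/2\le|\phi(u)-\phi(v)|\le u^2+v^2\qquad\text{for all }u,v\in\R.
\]
The continuous function
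\[
F(\Bx)=\inf_{\By\in\CA}\sum_{i=1}^{2n}|\phi(x_i)-\phi(y_i)|
\]
therefore vanishes on $\CA$ and is at least $\theta n/2$ on $\CB$. Replacing one coordinate $x_i$ by $x_i'$ changes $F$ by at most $x_i^2+(x_i')^2$.

Let $\CF_i$ be generated by the first $i$ coordinates $X_1,\dots,X_i$ of $\BX$, and put $\Delta_i=\E(F(\BX)\mid\CF_i)-\E(F(\BX)\mid\CF_{i-1})$. Resampling $X_i$ shows that $|\Delta_i|\le X_i^2+1$. Let $\la_0=1/(2C_1)$. By the hypothesis on $\xi$, there is $L\ge1/\la_0$, depending only on $C_1$, such that
\[
\E\big[(\xi^2+1)^2e^{\la_0(\xi^2+1)}\big]\le L.
\]
Since $e^s\le1+s+s^2e^{|s|}$ and $\E(\Delta_i\mid\CF_{i-1})=0$, we have $\E(e^{\la\Delta_i}\mid\CF_{i-1})\le e^{L\la^2}$ for $|\la|\le\la_0$. Iterating over $i$ gives $\E e^{\la(F(\BX)-\E F(\BX))}\le e^{2L\la^2n}$. Hence, for $0<\la\le\la_0$,
\[
\P(\BX\in\CA)\,\P(\BX\in\CB)\,e^{\la\theta n/2}\le\E e^{-\la F(\BX)}\;\E e^{\la F(\BX)}\le e^{4L\la^2n}.
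\]
Taking $\la=\theta/(16L)$ proves the lemma with $c=1/(64L)$. \qed

\begin{thebibliography}{99}

\bibitem{ANW} A. Aguirre, H. H. Nguyen and J. Wang, Concentration of the number of real roots of random polynomials, arXiv:2402.08773.

\bibitem{AP} J. Angst and G. Poly, Variations on Salem--Zygmund results for random trigonometric polynomials: application to almost sure nodal asymptotics, Electron. J. Probab. 26 (2021), no. 156.

\bibitem{BCP} V. Bally, L. Caramellino and G. Poly, Non universality for the variance of the number of real roots of random trigonometric polynomials, Probab. Theory Related Fields 174 (2019), 887--927.

\bibitem{BDFZ} R. Basu, A. Dembo, N. Feldheim and O. Zeitouni, Exponential concentration for zeroes of stationary Gaussian processes, Int. Math. Res. Not. (2020), 9769--9796.

\bibitem{DNN} Y. Do, H. H. Nguyen and O. Nguyen, Random trigonometric polynomials: universality and non-universality of the variance for the number of real roots, arXiv:1912.11901.

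\bibitem{E} C. G. Esseen, On the Kolmogorov--Rogozin inequality for the concentration function, Z. Wahrsch. Verw. Gebiete 5 (1966), 210--216.

\bibitem{F} H. Flasche, Expected number of real roots of random trigonometric polynomials, Stochastic Process. Appl. 127 (2017), 3928--3942.

\bibitem{GW} A. Granville and I. Wigman, The distribution of the zeros of random trigonometric polynomials, Amer. J. Math. 133 (2011), 295--357.

\bibitem{H} G. Hal\'asz, Estimates for the concentration function of combinatorial number theory and probability, Period. Math. Hungar. 8 (1977), 197--211.

\bibitem{L} M. Ledoux, The concentration of measure phenomenon, Math. Surveys Monogr. 89, Amer. Math. Soc., 2001.

\bibitem{NS} F. Nazarov and M. Sodin, On the number of nodal domains of random spherical harmonics, Amer. J. Math. 131 (2009), 1337--1357.

\bibitem{N} H. H. Nguyen, Concentration of the number of intersections of random eigenfunctions on flat tori, arXiv:2008.04111.

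\bibitem{NZ} H. H. Nguyen and O. Zeitouni, Exponential concentration for the number of roots of random trigonometric polynomials, Ann. Inst. H. Poincar\'e Probab. Statist. 60 (2024), 1077--1089; arXiv:1912.12051.

\bibitem{NV} O. Nguyen and V. Vu, Roots of random functions: a framework for local universality, Amer. J. Math. 144 (2022), 1--74.

\bibitem{Q} C. Qualls, On the number of zeros of a stationary Gaussian random trigonometric polynomial, J. London Math. Soc. (2) 2 (1970), 216--220.

\bibitem{R} Y. Rozenshein, The number of nodal components of arithmetic random waves, Int. Math. Res. Not. (2017), 6990--7027.

\bibitem{T} M. Talagrand, Concentration of measure and isoperimetric inequalities in product spaces, Publ. Math. IH\'ES 81 (1995), 73--205.

\end{thebibliography}

\end{document}
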